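\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rl}[1]{\textsc{#1}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\later}{\mathop{\triangleright}}
\newcommand{\ctx}{\precsim_{\mathrm{ctx}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rwp}[3]{#1\precsim #2\,\{#3\}}
\newcommand{\smapsto}{\mapsto_{\mathsf s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\kw{acc}}
\newcommand{\stacks}{\kw{stacks}}
\newcommand{\tok}{\kw{naTok}}
\newcommand{\Let}[1]{\kw{let}\;#1\;\kw{in}\;}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dom}{dom}

\title{Two-Sided Prophecies and Completeness in\\ Probabilistic Higher-Order Separation Logic}
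\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relational separation logics such as Clutch prove contextual refinements of higher-order probabilistic programs by coupling their random choices. These logics come with soundness theorems but no converse. One obstacle is that a coupling must be chosen before it is known how the context will use the sampled value. Prophecy variables would supply this knowledge, but in their usual form they are unsound together with couplings.

We develop Tally, a logic that adds to the coupling rules of Clutch a weighted prophecy that \emph{both} programs resolve. Tally is sound at every type. It is \emph{complete} at every type built from base types, products, sums, functions, recursive types and impredicative quantifiers: each contextual refinement at such a type is the composite of three derivable logical refinements. The programs and their contexts may use higher-order state freely and need not terminate. We also show that, with the usual interpretation of references, completeness at all types is false.

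The proofs are on paper and have not been mechanized.
\end{abstract}

\section{Introduction}

A coupling relates two probabilistic programs by correlating their random choices. Logics in the tradition of pRHL~\cite{prhl} make this a proof rule: when both programs are about to sample, the proof may pair their outcomes by any bijection. Gregersen, Aguirre, Haselwarter, Tassarotti and Birkedal~\cite{clutch} brought the method to a language with higher-order state and impredicative polymorphism. Their logic, Clutch, has a refinement judgment $\vDash e_1\precsim e_2:\tau$, and its presampling tapes couple samples that are drawn at different times. Their main theorem is soundness: a derivable judgment implies the contextual refinement $e_1\ctx e_2:\tau$. Approxis~\cite{approxis} and Foxtrot~\cite{foxtrot} extend the method to limiting arguments and to concurrency, again with soundness theorems.

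We ask for the converse. To see the difficulty, let $\mathit{once}\;f$ run $f$ on its first call and diverge on later calls, and consider
\[
\Let{k=\kw{flip}()}\mathit{once}(\lambda m.\,k\oplus m)
\qquad\text{and}\qquad
\Let{k=\kw{flip}()}\mathit{once}(\lambda m.\,k).
\]
These programs are equivalent. The bijection that should relate their keys is $k\mapsto k\oplus m$, but the context supplies $m$ only after both keys have been drawn. For this pair there is a detour through programs that draw the key later. For the rules of Clutch, however, detours do not always exist (Section~\ref{sec:cex1}). A prophecy variable would reveal $m$ in time, but standard prophecies are unsound in combination with couplings~\cite[\S7.2]{clutch} and with error credits~\cite{elton}. Recent completeness theorems for Iris-based logics concern closed programs~\cite{hostert} and linearizability~\cite{zgt}, and they do not cover this problem.

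In this paper we develop \emph{Tally}, a logic in which prophecies and couplings coexist, and we prove that it is complete. Our contributions are the following.
\begin{itemize}
\item A prophecy rule that is sound alongside synchronous and asynchronous couplings, together with a short model for the resulting logic.
\item A proof that contextual refinement \emph{equals} the transitive closure of logical refinement at every type that does not mention references or tapes. This includes the types of all the case studies in~\cite{clutch}. To our knowledge it is the first completeness theorem for a coupling logic with respect to contextual refinement of higher-order programs.
\item Two counterexamples. The first shows that the rules of Clutch alone are incomplete already at type $\kw{unit}$. The second shows that the restriction on types cannot be removed while related references are required to form a bijection.
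\end{itemize}
We leave open whether completeness extends to types in which $\kw{ref}$ is applied only to closed types.

\section{Key Ideas}

The new resource of Tally is an \emph{account}. It consists of a prophecy shared by the two programs and a pair of weights.

\paragraph{Logical refinement.}
Call a type \emph{reference-free} if it contains neither $\kw{ref}$ nor $\kw{tape}$. This restricts only the interface of a program, not the types used inside it or inside its context. For each closed reference-free $\tau$ we construct a well-typed context $\mathcal I_\tau$ that depends on $\tau$ alone.

\begin{theorem}[Soundness and completeness]\label{thm:main}
Let $e_1$ and $e_2$ be closed terms of a closed type $\tau$.
\begin{enumerate}
\item If $\vDash e_1\precsim e_2:\tau$ is derivable in Tally, then $e_1\ctx e_2:\tau$.
\item If $\tau$ is reference-free and $e_1\ctx e_2:\tau$, then the following are derivable:
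\[
\vDash e_1\precsim \mathcal I_\tau[e_1]:\tau,\qquad
\vDash \mathcal I_\tau[e_1]\precsim \mathcal I_\tau[e_2]:\tau,\qquad
\vDash \mathcal I_\tau[e_2]\precsim e_2:\tau .
\]
\end{enumerate}
\end{theorem}

Passing through an annotated program by transitivity is also how Clutch uses its tapes. As usual~\cite{cook}, completeness is relative to the ambient mathematics: a derivation may use any true pure fact. No rule, however, turns a pure fact about contextual refinement into a judgment.

\paragraph{Two-sided prophecies.}
Fix a cell $\ell_1$ of the left program and a cell $\ell_2$ of the right program. Let $p(t)$ be the probability that the left program terminates having written exactly the sequence $t$ to $\ell_1$. Define $q(t)$ in the same way on the right. To compare termination probabilities it suffices to show $p(t)\le q(t)$ for each $t$, and then to sum.

A proof may therefore learn $t$ at the outset and discard every left run that departs from it. In return it must make the right program write $t$ as well. The unsound rule of~\cite[\S7.2]{clutch} lacks this obligation, so it can use the same right run once for each value of the prophecy.

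\paragraph{Weights.}
Once $t$ is fixed, the goal is an inequality between two numbers, and samples need not be paired at all. An account carries weights $a$ and $b$ and stands for the goal $b\cdot p(t)\le a\cdot q(t)$. A left sample redistributes $a$ over its outcomes, and a right sample redistributes $b$. A branch with $b=0$ is finished. Initially $a=b=1$, and when the prophecy is exhausted we need $b\le a$.

\paragraph{Example.}
Take the eager and lazy coins of~\cite{clutch}. The eager thunk flips its coin when it is created, and the lazy thunk flips it on the first call. Let each thunk write its result to a private cell before returning, and open an account on these two cells. If $t$ does not begin with a Boolean, every call departs from $t$. Otherwise let $y$ be its first entry.

At the eager flip, on the left, give weight $a=2$ to the outcome $y$ and $a=0$ to the other outcome. In the latter case the first call departs from $t$. In the former, the first call reaches the lazy flip, where we give weight $b=2$ to $y$ and $b=0$ to the other outcome. Both thunks now return $y$ forever, and $a=b$. No tape was needed.

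\paragraph{Completeness.}
The context $\mathcal I_\tau$ encodes all interaction between a program and its client as an exchange of integers, and it logs every message. The prophecy is then the whole transcript. We choose as weights the probabilities that the two programs produce the rest of that transcript. Contextual refinement is used once, to show that this choice is affordable at the start.

\section{Preliminaries and the Language}

We use the language $F_{\mu,\mathrm{ref}}^{\mathrm{rand}}$ of~\cite[\S3]{clutch}. It is a call-by-value calculus with recursive functions and the types
\[
\tau::=\alpha\mid\kw{unit}\mid\kw{bool}\mid\kw{nat}\mid\kw{int}\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid\mu\alpha.\tau\mid\forall\alpha.\tau\mid\exists\alpha.\tau\mid\kw{ref}\,\tau\mid\kw{tape}.
\]
Terms carry no types. Type abstraction and application are written $\Lambda e$ and $e\,\_$, and $\Lambda e$, $\kw{fold}\,v$ and $\kw{pack}\,v$ are values. We write $K$ for evaluation contexts, $\Omega$ for a divergent term, and $\eps$ for the empty sequence.

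The term $\kw{rand}(N)$ samples uniformly from $\{0,\dots,N\}$. A state $\sigma$ consists of a heap and a finite set of tapes, each with a bound and a queue of numbers. The term $\kw{rand}(N,\iota)$ pops tape $\iota$ if it is nonempty and has bound $N$, and otherwise samples uniformly. Tapes are allocated empty, and no program step appends to them.

The list of primitive operators is left open in~\cite{clutch}. We take it to include equality of two references of the same type, comparison of integers, conversions between $\kw{nat}$ and $\kw{int}$, and enough arithmetic to program a bijection $\langle-,-\rangle:\mathbb Z^2\to\mathbb Z$ with projections $\pi_1,\pi_2$. We use progress and preservation in their standard form, with store typings.

A \emph{constraint} $T$ is a finite map from locations to finite sequences of values. A terminating run \emph{satisfies} $T$ if, for each $\ell\in\dom T$, the values assigned to $\ell$ during the run form the sequence $T(\ell)$. For a configuration $\rho=(e,\sigma)$, let $P_n(\rho;T)$ be the probability of reaching a value in fewer than $n$ steps by a run that satisfies $T$. Thus $P_0=0$. Put $P=\sup_nP_n$, and omit $T$ when it is empty. Contextual refinement $\Xi\mid\Gamma\vdash e_1\ctx e_2:\tau$ means that $P(C[e_1],\sigma)\le P(C[e_2],\sigma)$ for all well-typed closing contexts $C$ and all states $\sigma$.

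\begin{lemma}\label{lem:prob}
The following hold, and so do their limits with $P$ in place of $P_n$ and $P_{n+1}$.
\begin{enumerate}
\item If $\rho$ can step and the step is not an assignment to $\dom T$, then $P_{n+1}(\rho;T)$ is the average of $P_n(\rho';T)$ over the successors $\rho'$.
\item If $\rho$ steps to $\rho'$ by assigning $x$ to $\ell\in\dom T$, then $P_{n+1}(\rho;T)=P_n(\rho';T[\ell\mapsto t])$ when $T(\ell)=x\cdot t$. If $T(\ell)$ does not begin with $x$, it is $0$.
\item If $\ell\notin\dom T$, then $P_n(\rho;T)=\sum_tP_n(\rho;T[\ell\mapsto t])$.
\item If $\sigma_k$ is $\sigma$ with $k$ appended to a tape $\iota$ of bound $N$, then $P_n(e,\sigma;T)=\avg_{k\le N}P_n(e,\sigma_k;T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1--3 follow from the definition, since there are countably many sequences $t$. Part 4 is the erasure lemma of~\cite{clutch} with a constraint added, and we prove it by induction on $n$. The two sides agree for values and stuck terms. If $e=K[\kw{rand}(N,\iota)]$ and $\iota$ is empty in $\sigma$, both sides equal $\avg_kP_{n-1}(K[k],\sigma;T)$. Every other step commutes with appending, so the induction hypothesis applies. The limits follow by monotone convergence.
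\end{proof}

\section{The Tally Refinement Logic}

We work in the Iris base logic~\cite{iris}, without later credits. We use its modalities $\later$ and $\Box$, L\"ob induction, ghost state, the fancy update $\kw{upd}\,Q$ at the full mask, and non-atomic invariants $\kw{naInv}^{\mathcal N}(Q)$ with their tokens $\tok(\mathcal E)$. All our invariants are non-atomic. Opening one yields its contents under $\later$, and this $\later$ can be removed when the contents are timeless.

\subsection{Rules}

The basic assertion is a relational weakest precondition $\rwp{e_1}{e_2}{\Phi}$. There are points-to assertions $\ell\mapsto v$ and $\ell\smapsto v$ for the left and right heaps, and similar assertions for tapes. These and the resources introduced below are exclusive and timeless. The structural rules are
\begin{align*}
\Phi(v_1,v_2)&\vdash\rwp{v_1}{v_2}{\Phi} &&\rl{val}\\
\rwp{e_1}{e_2}{v_1,v_2.\ \rwp{K_1[v_1]}{K_2[v_2]}{\Phi}}&\vdash\rwp{K_1[e_1]}{K_2[e_2]}{\Phi}&&\rl{bind}\\
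\rwp{e_1}{e_2}{\Psi}*(\forall v_1,v_2.\ \Psi(v_1,v_2)\wand\Phi(v_1,v_2))&\vdash\rwp{e_1}{e_2}{\Phi}&&\rl{wand}\\
\kw{upd}\,(\rwp{e_1}{e_2}{\Phi})&\vdash\rwp{e_1}{e_2}{\Phi}&&\rl{upd}
\end{align*}
We omit $\Phi$ when it is the same throughout a rule.

The \emph{inherited rules} are the symbolic execution and coupling rules of~\cite[\S4]{clutch}, stated for this assertion. They execute a pure step, an allocation, a load, a store, a tape operation or an uncoupled sample on either side. They also couple two samples, either of which may be a presample appended to an owned tape. When the left program takes a step, the continuation is placed under $\later$. Three examples are
\begin{align*}
\later(K[e_1']\precsim e_2)&\vdash K[e_1]\precsim e_2&&\text{if }e_1\to_{\mathrm{pure}}e_1',\\
\ell\smapsto v*(\ell\smapsto v\wand e_1\precsim K[v])&\vdash e_1\precsim K[{!\ell}],\\
\later(\forall k\le N.\ K_1[k]\precsim K_2[f(k)])&\vdash K_1[\kw{rand}(N)]\precsim K_2[\kw{rand}(N)]&&\text{if $f$ is a bijection.}
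\end{align*}
In every rule, $\kw{rand}(N)$ may be replaced by $\kw{rand}(N,\iota)$ if $\iota$ is an owned empty tape.

An \emph{account} $\acc_\gamma(t,a,b,s)$ is named by a pair $\gamma=(\ell_1,\ell_2)$ of a left and a right location. Here $t$ is the remaining prophecy, $a,b\in[0,\infty)$ are the weights, and $s$ is a stack of ghost data that records pending calls. The account is \emph{solvent} if
\[
t\ne\eps\quad\text{or}\quad s\ne\eps\quad\text{or}\quad b\le a .
\]
The resource $\stacks(M)$ says that the total function $M$ gives the stack of every account, and gives $\eps$ for unused names. Figure~\ref{fig:acc} lists the rules for accounts.

\begin{figure}[t]
\small
\begin{align*}
\rl{new}\quad&\ell_1\mapsto v_1*\ell_2\smapsto v_2*(\forall t.\ \acc(t,1,1,\eps)\wand J)\vdash J\\[3pt]
\rl{resolve}\quad&\acc(x\cdot t,a,b,s)*\later\big(\acc(t,a,b,s)\wand K_1[()]\precsim K_2[()]\big)\vdash K_1[\ell_1\gets x]\precsim K_2[\ell_2\gets x]\\[3pt]
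\rl{refute}\quad&\acc(t,a,b,s)\vdash K[\ell_1\gets x]\precsim e_2\qquad\text{if $t$ does not begin with $x$}\\[3pt]
\rl{weigh-l}\quad&\acc(t,a,b,s)*\later\big(\forall k\le N.\ \acc(t,a_k,b,s)\wand K[k]\precsim e_2\big)\vdash K[\kw{rand}(N)]\precsim e_2\\
&\qquad\text{if }\textstyle\avg_ka_k\le a\\[3pt]
\rl{weigh-r}\quad&\acc(t,a,b,s)*\big(\forall k\le N.\ \acc(t,a,b_k,s)\wand e_1\precsim K[k]\big)\vdash e_1\precsim K[\kw{rand}(N)]\\
&\qquad\text{if }\textstyle b\le\avg_kb_k\\[3pt]
\rl{zero-l}\quad&\acc(t,0,b,s)*\big(\acc(t,0,b,s)\wand e_1\precsim e_2'\big)\vdash e_1\precsim e_2\\[3pt]
\rl{zero-r}\quad&\acc(t,a,0,s)\vdash J\\[3pt]
\rl{rescale}\quad&\acc(t,a,b,s)*\big(\forall j\in\mathbb N.\ \acc(t,a_j,b_j,s)\wand J\big)\vdash J\\
&\qquad\text{if all $b_j>0$ and }\textstyle b\cdot\inf_j(a_j/b_j)\le a\\[3pt]
\rl{stack}\quad&\acc(t,a,b,s)*\stacks(M)*\big(M(\gamma)=s\wand\acc(t,a,b,s')\wand\stacks(M[\gamma\mapsto s'])\wand J\big)\vdash J
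\end{align*}
\caption{Rules for the account named $\gamma=(\ell_1,\ell_2)$, where $J$ stands for $\rwp{e_1}{e_2}{\Phi}$. Every account handed to a continuation is required to be solvent.}
\label{fig:acc}
\end{figure}

An assertion is \emph{derivable} if it can be proved in Iris from the structural, inherited and account rules, with the weakest precondition treated abstractly.

\subsection{Refinement judgments}

Let $\Delta$ map type variables to persistent relations on values. We define
\begin{multline*}
\Delta\vDash_{\mathcal E}e_1\precsim e_2:\tau\ \triangleq\ \forall M.\ \stacks(M)\wand\tok(\mathcal E)\wand{}\\
\rwp{e_1}{e_2}{v_1,v_2.\ \stacks(M)*\tok(\top)*\sem\tau_\Delta(v_1,v_2)},
\end{multline*}
and omit $\mathcal E=\top$ and an empty $\Delta$. Thus related terms restore every stack. This way of expressing well-bracketing is due to Timany, Gu\'eneau and Birkedal~\cite{wb}.

At base types, $\sem\tau_\Delta$ is equality of values of that type. At products and sums it is componentwise. The other clauses follow, and values not of the displayed form are unrelated.
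\begin{align*}
\sem\alpha_\Delta&\triangleq\Delta(\alpha)\\
\sem{\mu\alpha.\tau}_\Delta(\kw{fold}\,w_1,\kw{fold}\,w_2)&\triangleq\sem{\tau[\mu\alpha.\tau/\alpha]}_\Delta(w_1,w_2)\\
\sem{\exists\alpha.\tau}_\Delta(\kw{pack}\,w_1,\kw{pack}\,w_2)&\triangleq\exists R.\ \sem\tau_{\Delta,\alpha\mapsto R}(w_1,w_2)\\
\sem{\tau\to\tau'}_\Delta(v_1,v_2)&\triangleq\later\Box\,\forall w_1,w_2.\ \sem\tau_\Delta(w_1,w_2)\wand\Delta\vDash e[v_1/f,w_1/x]\precsim v_2\,w_2:\tau'\\
&\qquad\text{where }v_1=(\kw{rec}\,f\,x=e)\\
\sem{\forall\alpha.\tau}_\Delta(\Lambda e,v_2)&\triangleq\later\Box\,\forall R.\ \Delta,\alpha\mapsto R\vDash e\precsim v_2\,\_:\tau\\
\sem{\kw{ref}\,\tau}_\Delta(\ell_1,\ell_2)&\triangleq\kw{naInv}^{\mathcal N.\ell_1.\ell_2}\big(\exists w_1,w_2.\ \ell_1\mapsto w_1*\ell_2\smapsto w_2*\sem\tau_\Delta(w_1,w_2)\big)
\end{align*}
Two tapes are related if an invariant holds them, both empty and with the same bound. Each recursive occurrence is either applied to a smaller left value or guarded by $\later$ or an invariant. The definition is therefore a guarded fixpoint with an inner structural recursion. The judgment $\Xi\mid\Gamma\vDash e_1\precsim e_2:\tau$ on open terms quantifies over $\Delta$ and over related closing substitutions.

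Clutch guards recursive types by $\later$, whereas we guard function bodies, as in~\cite{am}. This lets the right program traverse a finite data structure while the left program stands still, which we need in Lemma~\ref{lem:retract}. As a result, the introduction rule for functions is stated after the left $\beta$-step.

\begin{lemma}[Fundamental theorem]\label{lem:fund}
Every typing rule is compatible with logical refinement. Hence every well-typed term refines itself, and logical refinement is preserved by well-typed contexts.
\end{lemma}
\begin{proof}
Induction on the step-index, and then on the left value, shows that $\sem\tau_\Delta$ depends only on the free variables of $\tau$ and that $\sem{\tau[\tau'/\alpha]}_\Delta=\sem\tau_{\Delta,\alpha\mapsto\sem{\tau'}_\Delta}$. Given this, the cases for base types, products, sums, recursive types, existentials and tapes follow by \rl{bind} and symbolic execution. Samples are coupled by the identity.

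In an application or type application, the left $\beta$-step removes the $\later$ from the relevant clause. For $\kw{rec}$, L\"ob induction relates the two functions under the $\later$ of the clause. One right $\beta$-step then leaves the premise of the typing rule. The case of $\Lambda$ is the same, without induction.

Allocation creates the invariant for $\kw{ref}$. A load or store opens it, executes on both sides, and closes it, and the left step removes the $\later$ from its contents.

Finally, related references form a \emph{partial bijection}, whatever their types. Indeed, if two related pairs agree in exactly one component, their invariants have different names. Opening both then yields two points-to assertions for one location, which is absurd. So equality tests on related references agree.
\end{proof}

\section{Model of Tally}

\subsection{The weakest precondition}

A \emph{ledger} $L$ is a finite map from names $(\ell_1,\ell_2)$ to solvent tuples $(t,a,b,s)$ in which no location occurs twice on the same side. It determines constraints $T_1$ and $T_2$, which send $\ell_1$ and $\ell_2$ respectively to $t$. It also determines the products $A$ and $B$ of all its weights $a$ and $b$. Put
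\[
G(\rho_1,\rho_2,L)\triangleq\forall n.\ {\later}^n\,\ulcorner B\cdot P_n(\rho_1;T_1)\le A\cdot P(\rho_2;T_2)\urcorner .
\]
This proposition holds at step-index $n$ exactly when the displayed inequality holds for $n$. In particular it holds at index $0$. It is also \emph{plain}, meaning that it does not depend on resources.

The state interpretation $S(\sigma_1,\sigma_2,L)$ consists of:
\begin{itemize}
\item authoritative ghost maps for $\sigma_1$, $\sigma_2$ and $L$, whose fragments are the points-to, tape and account assertions;
\item half of a ghost variable holding the stacks of $L$, whose other half is $\stacks(M)$;
\item a points-to assertion for each location named in $L$;
\item Iris's world satisfaction $\mathcal W$ at the full mask.
\end{itemize}
We then define
\begin{align*}
\kw{obs}(e_1,e_2)&\triangleq\forall\sigma_1,\sigma_2,L.\ S(\sigma_1,\sigma_2,L)\wand G((e_1,\sigma_1),(e_2,\sigma_2),L),\\
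\rwp{e_1}{e_2}{\Phi}&\triangleq\forall K_1,K_2.\ \big(\forall v_1,v_2.\ \Phi(v_1,v_2)\wand\kw{obs}(K_1[v_1],K_2[v_2])\big)\wand\kw{obs}(K_1[e_1],K_2[e_2]).
\end{align*}

\begin{lemma}\label{lem:rules}
All the rules hold in this model.
\end{lemma}
\begin{proof}
The rules \rl{val}, \rl{bind} and \rl{wand} follow by unfolding. In Iris a basic update can be removed from a plain proposition, and $\kw{upd}\,Q$ is defined as $\mathcal W$ implying a basic update to $\later\kw{False}\lor(\mathcal W*Q)$~\cite{iris}. Since $G$ is plain and holds at index $0$, this gives \rl{upd}.

For the other rules, fix $K_1,K_2,\sigma_1,\sigma_2,L$ and the continuation. For each case $j$ of the premise, update $S$ to the corresponding states and ledger. The premise then gives the corresponding $G_j$, or $\later G_j$ if the left program steps. These propositions are plain, so the updates can be removed, and we obtain all the $G_j$ at once by $\forall$-introduction.

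It remains to deduce the inequality $Bp_n\le Aq$ of the conclusion from those of the premises. Here $p_n=P_n(\rho_1;T_1)$ and $q=P(\rho_2;T_2)$. Superscripts denote the same quantities in the premises. We write $A=aA'$ and $B=bB'$, where $a,b$ belong to the account in the rule.
\begin{itemize}
\item In an inherited rule the ledger does not change. A location for which the prover holds a points-to assertion is not named in $L$. By Lemma~\ref{lem:prob}(1,4), $q$ is an average of the $q^j$. Likewise $p_n$, or $p_{n+1}$ if the left program steps, is an average of the $p^j_n$. In a coupling rule the bijection matches the terms of the two averages.
\item For \rl{new}, the two locations are not yet named in $L$, and $A,B$ do not change. Sum over $t$ using Lemma~\ref{lem:prob}(3).
\item The rules \rl{resolve} and \rl{refute} are the two cases of Lemma~\ref{lem:prob}(2).
\item For \rl{weigh-l}, we have $Bp_{n+1}=\avg_kBp^k_n\le\avg_ka_kA'q\le Aq$.
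\item For \rl{weigh-r}, we have $Bp_n\le\avg_kb_kB'p_n\le\avg_kAq^k=Aq$.
\item For \rl{zero-l}, $A=0$, so $G$ does not depend on $\rho_2$. For \rl{zero-r}, $B=0$.
\item For \rl{rescale}, the premises give $B'p_n\le(a_j/b_j)A'q$ for all $j$. Take the infimum and multiply by $b$.
\item For \rl{stack}, $G$ does not mention stacks. The equation $M(\gamma)=s$ is agreement of the two halves of the ghost variable.\qedhere
\end{itemize}
\end{proof}

\subsection{Soundness}

\begin{theorem}[Adequacy]\label{thm:adequacy}
If $\vDash e_1\precsim e_2:\tau$ is derivable, then $P(e_1,\sigma_1)\le P(e_2,\sigma_2)$ for all $\sigma_1,\sigma_2$.
\end{theorem}
\begin{proof}
Allocate $S(\sigma_1,\sigma_2,\emptyset)$, $\tok(\top)$ and $\stacks(M_0)$, where $M_0$ is constantly $\eps$. Apply the judgment with empty evaluation contexts.

We must supply the continuation, which asks for $G$ at two values and some ledger $L$, given $\stacks(M_0)$. All stacks in $L$ are therefore empty. If some prophecy in $L$ is nonempty, then $p_n=0$. Otherwise solvency gives $b\le a$ for every account. Then $B\le A$ and $p_n\le1=q$. So $G$ holds in both cases.

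We obtain $G$ for the initial configurations and the empty ledger. By soundness of the base logic it holds at every index. Letting $n\to\infty$ proves the claim.
\end{proof}

Lemma~\ref{lem:fund} and Theorem~\ref{thm:adequacy} prove Theorem~\ref{thm:main}(1), for open terms as well as closed ones.

\section{Completeness}

From here until Section~\ref{sec:cex} we use only the rules, and not the model.

\subsection{The instrumentation}

Write $\kw{fn}$ for $\kw{int}\to\kw{int}$. We split a program and its context into two \emph{endpoints} that exchange integers. A function is sent as an index into a table kept by the sender. A value of abstract type is sent as an index into a table kept by the endpoint that knows its representation.

Let $\mathit{table}()$ allocate an empty list and return two functions $(\mathit{put},\mathit{get})$. The call $\mathit{put}\,v$ appends $v$ and returns its index, counting from $0$. The call $\mathit{get}\,k$ returns entry $k$, and diverges if there is none. The result has type $(\beta\to\kw{int})\times(\kw{int}\to\beta)$ for any $\beta$.

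Each endpoint has a function $\mathit{ex}:\kw{fn}\to\kw{int}$ that exports a handler, and a function $\mathit{rc}:\kw{fn}$ that calls the other endpoint. Given these, and an environment $\theta$ that assigns an encoder and a decoder to each type variable, we define $E^\theta_\tau:\tau\to\kw{int}$ and $D^\theta_\tau:\kw{int}\to\tau$ for reference-free $\tau$. At base types they are a fixed injection and a left inverse of it. At a variable $\alpha$ they are $\theta(\alpha)$. In the remaining cases each left side below reduces to the right side by pure steps. We write $\mathit{ids}$ for a pair of identity functions, and omit $\theta$ when it does not change.
{\small
\begin{align*}
E_{\tau_1\times\tau_2}(x,y)&=\langle E_{\tau_1}x,E_{\tau_2}y\rangle&
D_{\tau_1\times\tau_2}\langle m,n\rangle&=(D_{\tau_1}m,D_{\tau_2}n)\\
E_{\tau_1+\tau_2}(\kw{inl}\,x)&=\langle0,E_{\tau_1}x\rangle&
D_{\tau_1+\tau_2}\langle0,m\rangle&=\kw{inl}(D_{\tau_1}m)\\
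E_{\tau_1+\tau_2}(\kw{inr}\,y)&=\langle1,E_{\tau_2}y\rangle&
D_{\tau_1+\tau_2}\langle k,m\rangle&=\kw{inr}(D_{\tau_2}m)\quad(k\neq0)\\
E_{\mu\alpha.\tau}(\kw{fold}\,x)&=E_{\tau[\mu\alpha.\tau/\alpha]}\,x&
D_{\mu\alpha.\tau}\,m&=\kw{fold}(D_{\tau[\mu\alpha.\tau/\alpha]}\,m)\\
E_{\tau_1\to\tau_2}f&=\mathit{ex}(\lambda m.\,E_{\tau_2}(f(D_{\tau_1}m)))&
D_{\tau_1\to\tau_2}k&=\lambda y.\,D_{\tau_2}(\mathit{rc}\langle k,E_{\tau_1}y\rangle)\\
E_{\forall\alpha.\tau}f&=\mathit{ex}(\lambda\_.\,E_\tau^{\theta,\alpha\mapsto\mathit{ids}}(f\,\_))&
D_{\forall\alpha.\tau}k&=\Lambda\,\Let{u=\mathit{table}()}D_\tau^{\theta,\alpha\mapsto u}(\mathit{rc}\langle k,0\rangle)\\
E_{\exists\alpha.\tau}(\kw{pack}\,x)&=\Let{u=\mathit{table}()}E_\tau^{\theta,\alpha\mapsto u}x&
D_{\exists\alpha.\tau}m&=\kw{pack}(D_\tau^{\theta,\alpha\mapsto\mathit{ids}}m)
\end{align*}}%
For $\mu\alpha.\tau$, the two functions are defined by mutual recursion from those for $\tau$, with $\alpha$ bound to the pair being defined. Every clause is a fixed template in the functions for the immediate subtypes. So binding $\alpha$ to the pair for a type is the same as substituting that type for $\alpha$, which gives the equations shown. All these terms are well typed; in the clauses with $\mathit{ids}$, the variable $\alpha$ is instantiated to $\kw{int}$.

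Now put
\begin{align*}
\mathit{disp}(\mathit{lk})&\triangleq\lambda m.\ \mathit{lk}\,(\pi_1m)\,(\pi_2m)\\
\mathit{wrap}(p,j,g)&\triangleq\lambda m.\ p\gets\langle j,m\rangle;\ \Let{r=g\,m}p\gets\langle j+1,r\rangle;\ r\\
\mathit{serve}_\tau&\triangleq\lambda z.\,\lambda c.\ \Let{(\mathit{ex},\mathit{lk})=\mathit{table}()}\mathit{ex}(\lambda\_.\,E_\tau(z\,()));\ \mathit{disp}(\mathit{lk})\\
\mathit{log}&\triangleq\lambda w.\,\lambda c.\ \Let{p=\kw{ref}\,0}\Let{h=w\,(\mathit{wrap}(p,2,c))}\mathit{wrap}(p,0,h)\\
\mathit{client}_\tau&\triangleq\lambda w.\ \Let{(\mathit{ex},\mathit{lk})=\mathit{table}()}\Let{h=w\,(\mathit{disp}(\mathit{lk}))}D_\tau(h\langle0,0\rangle)\\
\mathcal I_\tau[e]&\triangleq\mathit{client}_\tau\,(\mathit{log}\,(\mathit{serve}_\tau\,(\lambda\_.\,e))).
\end{align*}
The role of $\mathit{rc}$ is played by $c$ in the server and by $h$ in the client. The argument of $\mathit{client}_\tau$ has type $\kw{fn}\to\kw{fn}$. We name the four kinds of logged event
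\[
\kw{call}\,m=\langle0,m\rangle,\qquad\kw{ret}\,r=\langle1,r\rangle,\qquad\kw{back}\,m=\langle2,m\rangle,\qquad\kw{res}\,r=\langle3,r\rangle .
\]
They record a call to the server, its return, a callback by the server, and the server's resumption.

\subsection{Erasing the instrumentation}

\begin{lemma}\label{lem:retract}
If $e$ is a closed term of closed reference-free type $\tau$, then $\vDash e\precsim\mathcal I_\tau[e]:\tau$ and $\vDash\mathcal I_\tau[e]\precsim e:\tau$ are derivable.
\end{lemma}
\begin{proof}
We prove both judgments together. Call the side on which $\mathcal I_\tau[e]$ runs the \emph{wrapped} side. Its values carry hats, and we list them first in relations, whether that side is the left or the right. No account is opened, and $\stacks(M)$ is just passed along.

Write $\hat e\Downarrow\{v.\,\Psi\}$ for the assertion
\[
\forall K,e',\Phi.\ \tok(\top)\wand\big(\forall v.\ \tok(\top)\wand\Psi\wand\rwp{K[v]}{e'}{\Phi}\big)\wand\rwp{K[\hat e]}{e'}{\Phi},
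\]
or for its mirror image if the wrapped side is the right. It says that $\hat e$ can be run to a value without moving the other side. Such assertions compose sequentially. They are proved by symbolic execution, during which timeless invariants may be opened.

\emph{Tables and endpoints.}
Give each table $\mathcal T$ a timeless invariant that holds its cell and an append-only ghost copy of its list. This provides persistent facts $\mathcal T[k]=v$ such that $\mathit{put}\,v\Downarrow\{k.\,\mathcal T[k]=v\}$, and such that $\mathcal T[k]=v$ entails $\mathit{get}\,k\Downarrow\{w.\,w=v\}$. Keep the log cell in a timeless invariant that allows arbitrary contents.

Executing the allocations in $\mathit{client}$, $\mathit{log}$ and $\mathit{serve}$ creates two endpoints. Each endpoint $X$ has a handler table $\mathcal T_X$ and functions $\mathit{ex}_X$, $\mathit{rc}_X$. Let $X,Y$ be the two endpoints in either order. If $\mathcal T_X[k]=g$, then $\mathit{rc}_Y\langle k,m\rangle$ runs to $F[g\,m]$, where $F$ is an evaluation context that logs an integer and returns it.

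Given environments $\theta_X,\Delta_X$ for each endpoint, write $E^X,D^X,\sem-^X$ for the resulting functions and relations. Define the \emph{transfer} property
\[
\kw{tr}(\tau)\triangleq\Box\,\forall X\neq Y,\hat x,x.\ \sem\tau^X(\hat x,x)\wand E^X_\tau\hat x\Downarrow\big\{m\in\mathbb Z.\ D^Y_\tau m\Downarrow\{\hat y.\ \sem\tau^Y(\hat y,x)\}\big\}.
\]

\emph{Sealing.}
Let $\mathcal T$ be a table and $R$ a relation. To \emph{seal $\alpha$ at $X$} is to extend the environments by
\begin{align*}
\theta_X(\alpha)&=(\mathit{put},\mathit{get}),&\Delta_X(\alpha)&=R,\\
\theta_Y(\alpha)&=\mathit{ids},&\Delta_Y(\alpha)(k,x)&=\exists\hat x.\ \mathcal T[k]=\hat x*R(\hat x,x).
\end{align*}
Then $\kw{tr}(\alpha)$ holds, by the specification of $\mathit{put}$ in one direction and of $\mathit{get}$ in the other.

\emph{Transfer.}
We claim that, for all environments and all reference-free $\tau$, if $\kw{tr}(\alpha)$ holds for the variables in scope then $\kw{tr}(\tau)$ holds. We use L\"ob induction on this whole statement, with an inner induction on the size of $x$.
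\begin{itemize}
\item Base types are immediate, and variables are covered by the hypothesis.
\item For products, sums and recursive types, apply the inner hypothesis to the immediate subvalues. It yields their encodings, together with assertions that we keep until $Y$ decodes them.
\item For $\exists\alpha.\tau$, let $R$ be the witness. The encoder allocates a table. Seal $\alpha$ at $X$ with this table and $R$, and apply the inner hypothesis to the contents. The decoded package is related to $x$ with witness $\Delta_Y(\alpha)$.
\item For $\tau_1\to\tau_2$, the encoder exports a handler at some index $k$, and the decoder returns a function $\hat y$. The goal $\sem{\tau_1\to\tau_2}^Y(\hat y,x)$ begins with $\later$. Under it, the L\"ob hypothesis and the clause for $(\hat x,x)$ are both available.

Take arguments related at $Y$. Running the wrapped side through $\mathit{rc}_Y$ transfers its argument to $X$, by the L\"ob hypothesis, and reaches an application of $\hat x$. If the wrapped side is the left, take one more $\beta$-step. The clause for $(\hat x,x)$ now applies by \rl{bind}, and gives results related at $X$. The L\"ob hypothesis transfers them back to $Y$ through $F$.
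\item For $\forall\alpha.\tau$, pass under the $\later$ in the same way, and let $R$ be given. The decoded term allocates a table. Seal $\alpha$ at $Y$ with this table and $R$. The call to $\mathit{rc}_Y$ reaches $\hat x\,\_$. Instantiate the clause for $(\hat x,x)$ with $\Delta_X(\alpha)$, and transfer the result to $Y$ by the L\"ob hypothesis.
\end{itemize}

\emph{Conclusion.}
Let $X$ be the server and $Y$ the client. Handler $0$ of the server evaluates $e$, so the wrapped side runs to $D^Y_\tau(F[E^X_\tau\,e])$. Lemma~\ref{lem:fund} relates $e$ to itself, and $\kw{tr}(\tau)$ transfers the resulting values to $Y$.
\end{proof}

\subsection{Transcript probabilities}

Fix a closed term $e$ of type $\tau$, and treat a variable $c:\kw{fn}$ as a value. The term $\mathit{serve}_\tau\,(\lambda\_.\,e)\,c$ reduces deterministically, without calling $c$, to a value $h$ and a store $H^0$.

A \emph{passive state} is a pair $(H,\kappa)$. Here $H$ is a store whose tapes are empty, and $\kappa$ is a list of evaluation contexts, the suspended callers of $c$. An \emph{active state} $(d,H,\kappa)$ also has a running term $d$. We require all components to be well typed under $c:\kw{fn}$ and a common store typing, with $h:\kw{fn}$, $d:\kw{int}$, and each member of $\kappa$ taking $\kw{int}$ to $\kw{int}$.

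By type soundness, $d$ is an integer, or has the form $K[c\,m]$, or can step to a well-typed state. Such a step commutes with substituting a closed function for $c$.

Define numbers $U^n,W^n\in[0,1]$ by the following equations. All values not specified, including those for $n=0$, are $0$.
\begin{align}
U^{n+1}(H,\eps,\eps)&=1\label{u1}\\
U^{n+1}(H,\kappa,\kw{call}\,m\cdot t)&=W^n(h\,m,H,\kappa,t)\label{u2}\\
U^{n+1}(H,K\cdot\kappa,\kw{res}\,r\cdot t)&=W^n(K[r],H,\kappa,t)\label{u3}\\
W^{n+1}(r,H,\kappa,\kw{ret}\,r\cdot t)&=U^n(H,\kappa,t)\label{w1}\\
W^{n+1}(K[c\,m],H,\kappa,\kw{back}\,m\cdot t)&=U^n(H,K\cdot\kappa,t)\label{w2}\\
W^{n+1}(d,H,\kappa,t)&=\avg_{(d,H)\to(d',H')}W^n(d',H',\kappa,t)\qquad\text{if $(d,H)$ can step.}\label{w3}
\end{align}
These numbers increase with $n$, and their suprema $U,W$ satisfy the same equations without indices. They are invariant under renaming locations, so in \eqref{w3} an allocation may choose any fresh location. Subscripts $i=1,2$ will refer to these notions for $e=e_i$.

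\begin{lemma}\label{lem:replay}
If $e_1\ctx e_2:\tau$, then $U_1(H_1^0,\eps,t)\le U_2(H_2^0,\eps,t)$ for every sequence $t$ of values.
\end{lemma}
\begin{proof}
If $t$ has an entry that is not an integer, both sides are $0$. Otherwise let $C_t$ be the following well-typed context. In it, $\mathit{pop}()$ removes and returns the head of the list in $q$, and diverges if there is none. The call $\mathit{expect}\,x$ pops an entry and diverges unless that entry is $x$.
\begin{align*}
&\Let{w=\mathit{serve}_\tau\,(\lambda\_.\,[\,\cdot\,])}\Let{q=\kw{ref}\,t}\Let{g=\kw{ref}\,(\lambda\_.\,\Omega)}\\
&\kw{let\ rec}\ \mathit{loop}\ \_=\kw{if}\ {!q}\text{ begins with some }\kw{call}\,m\\
&\qquad\qquad\qquad\qquad\kw{then}\ (\mathit{pop}();\ \mathit{expect}(\kw{ret}(({!g})\,m));\ \mathit{loop}())\ \kw{else}\ ()\ \kw{in}\\
&g\gets w\,\big(\lambda m.\ \mathit{expect}(\kw{back}\,m);\ \mathit{loop}();\ \kw{if}\ \mathit{pop}()\text{ is some }\kw{res}\,r\ \kw{then}\ r\ \kw{else}\ \Omega\big);\\
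&\mathit{loop}();\ \kw{if}\ {!q}\text{ is empty}\ \kw{then}\ ()\ \kw{else}\ \Omega
\end{align*}
Consider a run of $C_t[e]$. A configuration about to execute $\mathit{loop}()$ corresponds to $U(H,\kappa,t')$, where $H$ is the server's store, $\kappa$ lists its suspended frames, and $t'$ is the content of $q$.

The code of the context is deterministic. The loop and the two tests that follow its calls implement \eqref{u1}--\eqref{u3}. The two uses of $\mathit{expect}$ implement \eqref{w1} and \eqref{w2}. In every case that the equations leave unspecified, the context diverges. The server's own steps are those of \eqref{w3}.

So the terminating runs correspond bijectively, with equal probabilities, to the finite paths through the equations that end in \eqref{u1}. Hence $P(C_t[e],\emptyset)=U(H^0,\eps,t)$. Now apply contextual refinement to $C_t$.
\end{proof}

\subsection{Relating the instrumented programs}

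\begin{lemma}\label{lem:core}
If $U_1(H_1^0,\eps,t)\le U_2(H_2^0,\eps,t)$ for all $t$, then the following is derivable:
\[
\vDash\mathit{log}\,(\mathit{serve}_\tau\,(\lambda\_.\,e_1))\precsim\mathit{log}\,(\mathit{serve}_\tau\,(\lambda\_.\,e_2)):\kw{fn}\to\kw{fn}.
\]
\end{lemma}
\begin{proof}
Both terms reduce to functions. Take arguments $c_1,c_2$ related at $\kw{fn}$, and execute the two bodies. This allocates cells $p_i$ and stores $H_i^0$, and returns $\mathit{wrap}(p_i,0,h_i)$. Here and below, $c$ is implicitly replaced on side $i$ by $\mathit{wrap}(p_i,2,c_i)$. Write $\kw{own}_i(H)$ for the points-to and tape assertions of all entries of $H$ on side $i$. We own $\kw{own}_i(H_i^0)$.

\emph{The invariant.}
Let $\gamma=(p_1,p_2)$. The entries of a stack $s$ will be markers $\star$, one for each pending call, and pairs $(K_1,K_2)$, one for each pending callback. Let $\kappa_i(s)$ list the $i$-th components of the pairs.

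Say that $(t,a,b,s,H_1,H_2)$ is \emph{balanced} if
\begin{enumerate}
\item $b\le1$;
\item the left state $(H_1,\kappa_1(s))$ is well typed, and $a=U_1(H_1,\kappa_1(s),t)$;
\item either $a=0$, or the right state is well typed and $b=U_2^n(H_2,\kappa_2(s),t)$ for some $n$.
\end{enumerate}
Say that it is \emph{balanced for $(d_1,d_2)$} if the same holds for the active states with running terms $d_i$, with $W$ in place of $U$. Our invariant, which is timeless, is
\[
\mathit{Inv}\triangleq\exists t,a,b,s,H_1,H_2.\ \acc_\gamma(t,a,b,s)*\kw{own}_1(H_1)*\kw{own}_2(H_2)*\ulcorner(t,a,b,s,H_1,H_2)\text{ is balanced}\urcorner .
\]

To establish it, apply \rl{new} to obtain $\acc_\gamma(t,1,1,\eps)$, and let $u=U_1(H_1^0,\eps,t)$. If $u=0$, rescale to the constant family $(0,1)$. This is solvent, because \eqref{u1} forces $t\neq\eps$.

If $u>0$, the numbers $b_n=U_2^n(H_2^0,\eps,t)$ are positive for large $n$, and by hypothesis $\inf_nu/b_n\le1$ over these $n$. Rescale to the family $(u,b_n)$. This too is solvent, because $t=\eps$ implies $u=1$. In both cases we can allocate $\mathit{Inv}$.

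It remains to relate the two returned functions. Let
\[
F_i\triangleq\Let{r=[\,\cdot\,]}p_i\gets\kw{ret}\,r;\ r,\qquad
\Phi_M(r_1,r_2)\triangleq r_1=r_2\in\mathbb Z*\stacks(M)*\tok(\top).
\]

\emph{Claim.}
Suppose that $M(\gamma)=s$, that $\mathit{Inv}$ is the only open invariant, and that we own
\[
\stacks(M[\gamma\mapsto\star\cdot s])*\acc_\gamma(t,a,b,\star\cdot s)*\kw{own}_1(H_1)*\kw{own}_2(H_2),
\]
where $(t,a,b,s,H_1,H_2)$ is balanced for $(d_1,d_2)$. Then $\rwp{F_1[d_1]}{F_2[d_2]}{\Phi_M}$.

The claim suffices. Given an integer $m$, $\stacks(M)$ and $\tok(\top)$, open $\mathit{Inv}$. Use \rl{stack} to push $\star$ and to learn $M(\gamma)=s$. Both sides now assign $\kw{call}\,m$. If the prophecy does not begin with this event, apply \rl{refute}. Otherwise apply \rl{resolve}. By \eqref{u2} the state is then balanced for $(h_1\,m,h_2\,m)$. (If $n=0$, then $b=0$, which is also the value of $W_2^0$.)

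We prove the claim by L\"ob induction, generalizing over $t,a,b,H_1,H_2,d_1,d_2$. While the stack is nonempty, the account is automatically solvent.

\emph{Case 1: $d_1$ can step.}
If the step is deterministic, execute it using $\kw{own}_1(H_1)$. By \eqref{w3}, $a$ is the value of $W_1$ at the successor. If the step is a sample, apply \rl{weigh-l}, taking for $a_k$ the value of $W_1$ at the $k$-th successor. The side condition is \eqref{w3}.

If $a=0$, then every $a_k=0$. Otherwise the right-hand part of condition 3 is untouched. So balance is preserved. The step removes the $\later$ from the induction hypothesis, which now applies.

\emph{Case 2: $d_1=r$ or $d_1=K_1[c\,m]$.}
Let $x$ be $\kw{ret}\,r$ or $\kw{back}\,m$, respectively. The left side reduces to the assignment $p_1\gets x$. By \rl{refute} we may assume $t=x\cdot t'$.

We next arrange that $d_2=r$, respectively $d_2=K_2[c\,m]$, while preserving balance. If $a=0$, we do this by \rl{zero-l}, taking $K_2$ empty. Otherwise $b=W_2^n(d_2,H_2,\kappa_2(s),t)$, and we use induction on $n$.
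\begin{itemize}
\item If $b=0$, we finish by \rl{zero-r}. This covers $n=0$.
\item If $d_2$ can step, execute it. For a sample use \rl{weigh-r}, with the values of $W_2^{n-1}$ as weights. By \eqref{w3}, $n$ decreases.
\item Otherwise $b>0$ forces the required form of $d_2$, by \eqref{w1} and \eqref{w2}.
\end{itemize}
The right side now also reduces to an assignment of $x$. Apply \rl{resolve}, which removes the $\later$ from the L\"ob hypothesis. There are two subcases.

\emph{Case 2a: $x=\kw{ret}\,r$.}
By \eqref{w1}, $(t',a,b,s,H_1,H_2)$ is balanced. Use \rl{stack} to restore the stack $s$. The account remains solvent: if $s=t'=\eps$, then $a=1\ge b$ by \eqref{u1}. Close $\mathit{Inv}$. Both sides return $r$, and we own $\stacks(M)$ and $\tok(\top)$, as required.

\emph{Case 2b: $x=\kw{back}\,m$.}
Set the stack to $s'=(K_1,K_2)\cdot\star\cdot s$. By \eqref{w2} the state is balanced, so we can close $\mathit{Inv}$. The two sides now call $c_1\,m$ and $c_2\,m$. These functions are related, so by \rl{bind} we may continue with a common result $r$, with $\tok(\top)$, and with the same resource $\stacks(M[\gamma\mapsto s'])$.

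Reopen $\mathit{Inv}$. The prophecy, weights and stores may have changed. Use \rl{stack} to set the stack to $\star\cdot s$. This rule also tells us that the stack found in $\mathit{Inv}$ was $s'$, so the state is balanced with $K_1,K_2$ on top.

Both sides now assign $\kw{res}\,r$, and we apply \rl{refute} or \rl{resolve}. In the second case they continue with $F_i[K_i[r]]$. By \eqref{u3} the state is balanced for $(K_1[r],K_2[r])$, and the L\"ob hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The two outer judgments are Lemma~\ref{lem:retract}. Lemmas~\ref{lem:replay} and~\ref{lem:core} relate the arguments of $\mathit{client}_\tau$. Since $\mathit{client}_\tau$ is well typed, Lemma~\ref{lem:fund} gives the middle judgment.
\end{proof}

\begin{corollary}
Let $\Xi\mid\Gamma\vdash e_1,e_2:\tau$, where $\tau$ and the types in $\Gamma$ are reference-free. Then $e_1$ contextually refines $e_2$ if and only if a chain of at most five derivable logical refinements leads from $e_1$ to $e_2$.
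\end{corollary}
\begin{proof}
A chain implies contextual refinement by soundness. Conversely, let $\bar e_i$ be $e_i$ abstracted over $\Xi$ and $\Gamma$. Then $\bar e_1\ctx\bar e_2$ at a closed reference-free type, so Theorem~\ref{thm:main} gives three links. By Lemma~\ref{lem:fund} they are preserved by application to the variables of $\Xi$ and $\Gamma$. Pure steps and the same lemma relate $e_i$ in both directions to this application of $\bar e_i$.
\end{proof}

\section{Counterexamples}\label{sec:cex}

We show that Theorem~\ref{thm:main}(2) fails without the account rules, and that it fails without a restriction on the type.

\subsection{Couplings alone are incomplete}\label{sec:cex1}

\begin{proposition}
Let $\mathit{geo}=(\kw{rec}\,f\,\_=\kw{if}\ \kw{flip}()\ \kw{then}\ ()\ \kw{else}\ f\,())\,()$. Then $()\ctx\mathit{geo}:\kw{unit}$, but no chain of refinements from $()$ to $\mathit{geo}$ is derivable from the structural and inherited rules alone.
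\end{proposition}
\begin{proof}
The term $\mathit{geo}$ returns $()$ almost surely and does not touch the state, which gives the contextual refinement.

For the second claim, keep the ledger empty in the model and replace $G$ by
\[
\forall n.\ {\later}^n\,\ulcorner\exists m.\ P_n(\rho_1)\le P_m(\rho_2)\urcorner .
\]
The structural and inherited rules remain valid. Each has finitely many cases, so we can take the largest $m$ among them, plus one. The adequacy proof then shows that a link from $e$ to $e'$ implies $\forall n\,\exists m.\ P_n(e,\emptyset)\le P_m(e',\emptyset)$. This property is transitive. But $P_1((),\emptyset)=1$, while $P_m(\mathit{geo},\emptyset)<1$ for all $m$.
\end{proof}

Approxis~\cite{approxis} handles examples of this kind with error credits. In Tally the limit is taken by \rl{rescale}.

\subsection{References in the interface}

\begin{proposition}
Let $\tau_0=\exists\alpha.\ \kw{ref}\,\alpha\times\kw{ref}\,\kw{unit}$, and let
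\[
e_1=\Let{r=\kw{ref}\,()}\kw{pack}(r,r),\qquad e_2=\kw{pack}(\kw{ref}\,(),\kw{ref}\,()).
\]
Then $e_1$ and $e_2$ are contextually equivalent at $\tau_0$, but no chain of derivable refinements at $\tau_0$ leads from $e_1$ to $e_2$.
\end{proposition}
\begin{proof}
Extend the language with a base type $o$ that has one value $\bullet$ and no operations. Let $e_3=\kw{pack}(\kw{ref}\,\bullet,\kw{ref}\,())$, which has type $\tau_0$. For any well-typed $C$, replacing $\bullet$ by $()$ turns the runs of $C[e_3]$ into those of $C[e_2]$.

By type preservation, the two cells allocated by an evaluation of $e_3$ always have types $o$ and $\kw{unit}$. So after the replacement both always hold $()$, and no equality test compares one with the other. Merging each such pair of cells therefore gives the runs of $C[e_1]$, up to finitely many deterministic steps per pair. The three programs have the same termination probability.

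Now consider the ill-typed context
\[
Z=\kw{unpack}\ [\,\cdot\,]\ \kw{as}\ z\ \kw{in}\ \kw{if}\ \kw{fst}\,z=\kw{snd}\,z\ \kw{then}\ ()\ \kw{else}\ \Omega .
\]
As shown in Lemma~\ref{lem:fund}, related references form a partial bijection whatever their types. Hence $\vDash e\precsim e':\tau_0$ implies $\vDash Z[e]\precsim Z[e']:\kw{unit}$. By adequacy, $P(Z[-],\emptyset)$ cannot decrease along a chain. It is $1$ for $e_1$ and $0$ for $e_2$.
\end{proof}

The second half of the proof uses only symbolic execution, adequacy and the bijection property. It therefore applies to Clutch, and to any extension of it that keeps these three, whatever its rules for probability.

\section{Related Work}

\paragraph{Separation logic.}
The language, the inherited rules and the overall form of our logical relation come from Clutch~\cite{clutch}. Approxis~\cite{approxis} and Foxtrot~\cite{foxtrot} prove soundness for richer logics. Foxtrot also treats concurrency, which we do not. Redistributing a resource over the outcomes of a sample follows the error credits of Eris~\cite{eris}, and privacy credits~\cite{dp} track multiplicative bounds on probabilities. Elton~\cite{elton} addresses late adversarial choices in a unary logic, by delaying samples. Unlike Clutch's weakest precondition, ours does not imply that the left program is safe.

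\paragraph{Completeness of program logics.}
Hostert et al.~\cite{hostert} prove completeness of Iris-based logics for closed programs. Our use of L\"ob induction to execute arbitrary code follows the same pattern. The closest proof technique is that of Zhang, Gregersen and Tassarotti~\cite{zgt}, who instrument a concurrent object and prophesy its whole trace of calls and returns in order to derive logical atomicity from linearizability. Their setting has no probability, and they use ordinary prophecies~\cite{proph}. Completeness through auxiliary prophecy variables goes back to Abadi and Lamport~\cite{al}. For first-order probabilistic programs, eRHL~\cite{erhl} has completeness theorems under almost-sure termination. Dziembowski et al.~\cite{hop} show that randomized state abstraction, through an intermediate oracle, is complete for equivalence of oracles.

\paragraph{Transcripts and universal types.}
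Comparing two systems one transcript at a time is the idea behind Patarin's H-coefficient technique~\cite{patarin}, and accounts can be seen as a local form of it. Replay contexts are standard in trace and game semantics~\cite{laird,dh}. Encoding every type into one universal type is also an established method~\cite{longley,nba}. Jaber and Tzevelekos~\cite{jt} analyse how aliased references disclose abstract types, which is the setting of our second counterexample.

\paragraph{Logical relations.}
Bizjak and Birkedal~\cite{bb} give a logical relation for a probabilistic language with first-order references, and obtain completeness from biorthogonality~\cite{ps}. Our model also quantifies over continuations, but our completeness proof does not use this and builds a derivation from local rules. Sangiorgi and Vignudelli~\cite{sv} give fully abstract environmental bisimulations for a probabilistic language with higher-order state. Those relate distributions of configurations, whereas a Tally proof follows one pair of configurations at a time.

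\section{Conclusion}

Prophecies are compatible with couplings when both programs resolve them. With weights and a stack discipline added, they turn the soundness theorem of Clutch into a characterization of contextual refinement at all reference-free types, for programs and contexts with unrestricted higher-order state. Completeness at all types would require a different interpretation of references. The case of references to closed types remains open.

\end{document}
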